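# On the Existence of Feller Semigroups for Ventsel Conditions without Transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A second-order elliptic operator in a smooth bounded domain $G\subset\mathbb R^n$ is considered with a general Ventsel condition, which combines diffusion along the boundary, reflection, absorption, viscosity, and jumps. The data of the condition are Lipschitz or, for some terms, merely continuous. Transversality, ellipticity on the boundary, and smallness of the nonlocal terms are not assumed, and the support of these terms may meet the boundary. It is proved that the problem is well posed in spaces of continuous functions if and only if the boundary contains no closed set that traps the process. In that case the operator generates a Feller semigroup. The Lipschitz assumption cannot be replaced by a Hölder one. Zero-order conditions with points of conjugation are also treated in any dimension.

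## Introduction

Elliptic problems in which the boundary values of a solution are tied to its values inside the domain were posed by A. V. Bitsadze and A. A. Samarskii [3] and developed by A. L. Skubachevskii [16]. Their solvability is delicate when the nonlocal terms reach the boundary. For plane domains, P. Gurevich [10] found conditions under which the index of the corresponding unbounded operator is stable. A principal motivation for this theory comes from diffusion processes, and there the index is not enough. One has to invert the operator in the space of continuous functions, and the inverse must be nonnegative.

W. Feller [6] described all boundary conditions for one-dimensional diffusions. A. D. Ventsel [19] found their general form in $\mathbb R^n$. The converse question is the *Ventsel problem*: does a given elliptic operator with a given condition of this form generate a Feller semigroup? It is stated as open in [12, 13].

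Most known results concern *transversal* conditions, where at every boundary point there is reflection, viscosity, or an infinite rate of inward jumps. See K. Sato and T. Ueno [15], J.-M. Bony, P. Courrège, and P. Priouret [4], and K. Taira [17], who also lets a transversal condition degenerate into the Dirichlet one. S. Takanobu and S. Watanabe [18] treat processes with continuous paths by means of excursions. In the *nontransversal* case, the nonlocal terms are not of lower order. E. I. Galakhov and A. L. Skubachevskii [7] obtained generation under restrictions on the size and support of the jump measure near the boundary. Gurevich [11, 12] removed smallness in the plane for jumps given by rotations and homotheties near finitely many points. He also gave examples of nonexistence [13]. W. Arendt, S. Kunkel, and M. Kunze [1] treated finite measures that do not charge the boundary and are continuous in duality with $C_b(G)$.

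In this paper, we solve the Ventsel problem for Lipschitz data in any dimension, under one nondegeneracy assumption: the boundary contains no *trap* (Definition 1.2). We also show that this assumption is necessary for the nonhomogeneous problem to be well posed (Theorem 1.1). Each term of the condition may vanish on an arbitrary closed set, so the order of the condition may vary between zero and two along the boundary. Jumps may have infinite intensity, land on the boundary, or approach it tangentially. The interior operator is uniformly elliptic, with jumps of finite variation; degenerate interior operators are not considered.

Following [15], we reduce the problem to the boundary. The resulting operator is in general neither elliptic nor pseudodifferential. In Sec. 2, we write the Poisson operator as an average of substitutions plus a smoother remainder. This turns the boundary operator into a degenerate Lévy-type operator plus an operator bounded in a Hölder space. The Lévy-type operator need not satisfy Itô's Lipschitz condition, but the symmetry of the Poisson kernel provides a substitute for it. In Sec. 3, we identify traps as the only obstruction, construct the semigroup, and deduce the stability of the index and of the resolvent. Section 4 deals with points of conjugation. Auxiliary results are proved in the Appendix.

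Couplings of Lévy measures are used as in V. N. Kolokoltsov [14] and N. Guillen, C. Mou, and A. Święch [9]. Putting the reflection coefficient into the size of a jump is akin to the excursion construction in [18].

## 1. Setting of the Ventsel Problem

### 1.1. Setting of the problem

Let $G\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and inner unit normal $\mathbf n$. Set $d(x)=\operatorname{dist}(x,\Gamma)$, and let $\nabla_\Gamma$ and $\nabla^2_\Gamma$ be the gradient and the Hessian on $\Gamma$. All functions are real, and all jump measures are nonnegative. We write $\|\cdot\|$ for the supremum norm, and $[\cdot]_\alpha$, $\|\cdot\|_\alpha$ for the Hölder seminorm and norm. A *Feller semigroup* on a closed space of continuous functions is a strongly continuous semigroup of nonnegative contractions.

Consider the operator
$$
Au=\sum a_{ij}\partial_i\partial_ju+\sum a_i\partial_iu+a_0u+Su,\qquad Su(x)=\int_{\overline G}\big(u(z)-u(x)\big)\,\omega(x,dz).
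$$

**Condition 1.1.** The coefficients belong to $C^\infty(\overline G)$, the matrix $a=(a_{ij})$ is symmetric and positive definite, and $a_0\le0$. Moreover, $\sup_x\int|z-x|\,\omega(x,dz)<\infty$, and $S$ is bounded from $C^2(\overline G)$ to $C^{\eta_0}(\overline G)$ for some $\eta_0\in(0,1)$.

The Ventsel operator is given for $y\in\Gamma$ by
$$
Lu=L^1u+\int_{\overline G}\big(u(z)-u(y)\big)\nu_0(y,dz)-\gamma u-\delta Au,
$$
$$
L^1u=\tfrac12\sum_k\nabla_\Gamma^2u(\sigma_k,\sigma_k)+\beta\cdot\nabla_\Gamma u+\mu\,\partial_{\mathbf n}u+\int_{\overline G\setminus\{y\}}\big(u(z)-u(y)-(z-y)\cdot\nabla_\Gamma u(y)\big)\nu_1(y,dz).
$$
The sum over $k$ is finite. We set $\nu=\nu_0+\nu_1$.

**Condition 1.2.** The tangent vector fields $\sigma_k$, $\beta$ and the function $\mu\ge0$ are Lipschitz. The functions $\gamma,\delta\ge0$ are continuous. The measures $\nu_0(y,\cdot)$ are finite, and $y\mapsto\int u\,d\nu_0(y,\cdot)$ is continuous for every $u\in C(\overline G)$.

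**Condition 1.3.** We have
$$
\sup_y\int\big(|z-y|^2+d(z)\big)\nu_1(y,dz)<\infty. \tag{1.1}
$$
For any $y\ne y'$ in $\Gamma$, there is a measure $\pi(dz,dz')$ on $\overline G\times\overline G$ whose marginals coincide with $\nu_1(y,\cdot)$ outside $y$ and with $\nu_1(y',\cdot)$ outside $y'$, such that
$$
\int\Big(\frac{|h-h'|^2}{r+|h-h'|}+|d(z)-d(z')|\Big)d\pi\le Cr. \tag{1.2}
$$
Here $h=z-y$, $h'=z'-y'$, $r=|y-y'|$, and $C$ does not depend on $y,y'$.

**Remark 1.1.** Inequality (1.1) is Ventsel's integrability condition, and (1.2) is its Lipschitz counterpart. For example, let $\nu_1(y,\cdot)$ be the image of a measure $b_\theta(y)\,m(d\theta)$ under $\theta\mapsto\Omega_\theta(y)\in\overline G$. Let $c_\theta$ and $c'_\theta$ be the full Lipschitz norms of $\Omega_\theta-\mathrm{id}$ and $d\circ\Omega_\theta$. Condition 1.3 holds if $b_\theta=1$ and $\int(c_\theta^2+c'_\theta)\,dm<\infty$. It also holds if the weights $b_\theta\ge0$ have bounded Lipschitz norms and $\int(c_\theta+c'_\theta)\,dm<\infty$. To see this, couple jumps with the same $\theta$, and couple the excess mass with the zero jump. Any finite sum of Bitsadze–Samarskii terms $b_s(y)(u(\Omega_s(y))-u(y))$ with continuous $b_s\ge0$ and $\Omega_s:\Gamma\to\overline G$ can be included in $\nu_0$.

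By Lemma 2.1 below, $L:C^2(\overline G)\to C(\Gamma)$ is bounded. For $\lambda>0$, we study the problem
$$
\lambda u-Au=f\quad\text{in }G,\qquad -Lu=g\quad\text{on }\Gamma. \tag{1.3}
$$

**Definition 1.1.** A function $u\in C(\overline G)$ is a *strong solution* of (1.3) if there are $u_k\in C^2(\overline G)$ such that $u_k\to u$, $(\lambda-A)u_k\to f$, and $-Lu_k\to g$ uniformly.

Thus, in the spirit of [15], the boundary operator is extended by closure. Let $C_L(\overline G)$ be the closed space of all uniform limits $u$ of sequences $u_k\in C^2(\overline G)$ with $\|Lu_k\|\to0$. If $Au_k$ also converges uniformly, we write $u\in\mathrm D(\mathbf Q)$ and $\mathbf Qu=\lim Au_k$.

This limit depends only on $u$. Indeed, let $u_k\to0$, $Au_k\to f$, and $x_0\in G$. Considering maximum points of $\pm u_k-\varepsilon|x-x_0|^2$, we get $\pm f(x_0)\le C\varepsilon$ for every $\varepsilon>0$.

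Let $\mathbf P$ be the restriction of $\mathbf Q$ to $\{u\in\mathrm D(\mathbf Q):\mathbf Qu\in C_L(\overline G)\}$.

### 1.2. Formulation of the main results

**Definition 1.2.** A nonempty closed set $F\subset\Gamma$ is a *trap* if the following hold at every $y\in F$:

(a) $\gamma(y)=\mu(y)=\delta(y)=0$ and $\nu(y,\overline G\setminus F)=0$;

(b) $Lu(y)\le0$ whenever $u\in C^\infty(\overline G)$ and $u(y)=\max_Fu$.

Property (b) says that the diffusion and drift along $\Gamma$ are tangent to $F$. If $L^1=0$, it follows from (a).

**Theorem 1.1.** *Let Conditions 1.1–1.3 hold, and let $\lambda>0$. The following assertions are equivalent:*

1. *there are no traps;*
2. *there is a function $w\in C^2(\overline G)$ with $Lw<0$ on $\Gamma$;*
3. *problem (1.3) has a strong solution for all $f\in C(\overline G)$ and $g\in C(\Gamma)$.*

*If they hold, then the solution is unique, is nonnegative for $f,g\ge0$, and satisfies*
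$$\|u\|\le\lambda^{-1}\|f\|+C_\lambda\|g\|.$$
*Moreover, $\mathbf P$ generates a Feller semigroup on $C_L(\overline G)$.*

In particular, $\mathbf P$ is a generator whenever $\gamma(y)+\mu(y)+\delta(y)+\nu(y,G)>0$ for every $y\in\Gamma$.

To describe the space $C_L(\overline G)$, we introduce the set of nontransversal points
$$Z=\{y\in\Gamma:\ \mu(y)=\delta(y)=0,\ \nu(y,G)<\infty\}.$$

**Theorem 1.2.** *Let Conditions 1.1–1.3 hold, and let there be no traps. Suppose that $L$ has order zero on $Z$, in the sense that $\sup_{y\in Z}\nu(y,\Gamma)<\infty$ and*
$$
Lu(y)=\int\big(u(z)-u(y)\big)\nu(y,dz)-\gamma(y)u(y),\qquad y\in Z,\ u\in C^2(\overline G). \tag{1.4}
$$
*Then $C_L(\overline G)$ consists of all $u\in C(\overline G)$ for which the right-hand side of (1.4) vanishes on $Z$. In particular, $C_L(\overline G)=C(\overline G)$ if $Z=\varnothing$.*

Both theorems are proved in Sec. 3. Conditions 1.1–1.3 are assumed in Secs. 2 and 3.

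## 2. The Operator on the Boundary

### 2.1. Reduction to the boundary

Fix $\lambda>0$ and $\alpha\in(2/3,1)$. The operator $S:C^{2+\eta_0}(\overline G)\to C^{\eta_0}(\overline G)$ is compact, and $Au\le0$ at an interior point of nonnegative global maximum. By the Schauder theory and the Fredholm alternative, the Dirichlet problem for $\lambda-A$ is uniquely solvable in $C^{2+\eta_0}(\overline G)$.

Let $H\varphi=H_\lambda\varphi$ be the solution of $(\lambda-A)u=0$, $u|_\Gamma=\varphi$. Set
$$\mathcal L\varphi=LH\varphi,\qquad\varphi\in C^\infty(\Gamma).$$
The following theorem, proved in Sec. 2.3, is the main result of this section.

**Theorem 2.1.** *The operator $\mathcal L$ is closable, and its closure generates a Feller semigroup on $C(\Gamma)$.*

Introduce the conormal $\mathbf e=a\mathbf n/(\mathbf n\cdot a\mathbf n)^{1/2}$. In a thin two-sided neighborhood $U$ of $\Gamma$, we use the coordinates $x=y+t\mathbf e(y)$, $y\in\Gamma$, and write $y=p(x)$. Choose $\rho\in C^\infty(\overline G)$ that is positive in $G$ and equals $t$ near $\Gamma$. The field $\mathbf n$ is a positive multiple of $\mathbf e$ plus a tangent field. After changing $\mu$ and $\beta$, we may therefore write $\mu\partial_t$ instead of $\mu\partial_{\mathbf n}$ in $L^1$.

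On $\Gamma$ we have $a\nabla t=\mathbf e$. Hence, in local coordinates $y^b$ on $\Gamma$,
$$
\sum a_{ij}\partial_i\partial_j=\partial_t^2+\sum g^{bc}(y)\partial_{y^b}\partial_{y^c}+tD_2+D_1. \tag{2.1}
$$
Here $g^{bc}=\nabla(y^b\circ p)\cdot a\nabla(y^c\circ p)|_\Gamma$, and $D_l$ is a differential operator of order $l$ with smooth coefficients.

In the notation of Condition 1.3, we have
$$
\int(|h|+|h'|)\,|h-h'|\,d\pi\le Cr,\qquad\int|\rho(z)-\rho(z')|\,d\pi\le Cr. \tag{2.2}
$$
For the first inequality, use Schwarz' inequality where $|h-h'|\le r$ and the boundedness of $h,h'$ elsewhere. The second then follows because $\rho/d$ is Lipschitz, so that
$$|\rho(z)-\rho(z')|\le C|d(z)-d(z')|+Cd(z)(r+|h-h'|),\qquad d(z)\le|h|.$$

**Lemma 2.1.** *1. The operator $L^1:C^2(\overline G)\to C(\Gamma)$ is bounded, and $L^1u$ is Lipschitz for $u\in C^\infty(\overline G)$.*

*2. If $u=\rho q\in C^2(\overline G)$ with $q\in C^\alpha(\overline G)$, then $\|L^1u\|\le C\|q\|$ and $\|L^1u\|_\alpha\le C\|q\|_\alpha$.*

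*Proof.* 1. Applying Taylor's formula to $u$ and $\rho$, we write the integrand in $L^1u$ as
$$\frac{\partial_{\mathbf n}u(y)}{\partial_{\mathbf n}\rho(y)}\,\rho(z)+Q(y,h),\qquad|Q(y,h)|\le C\|u\|_{C^2}|h|^2.$$
For smooth $u$, we also have
$$|Q(y,h)-Q(y',h')|\le C_u\big(r|h|^2+(|h|+|h'|)|h-h'|\big).$$
It remains to use (1.1), (2.2), and the density of $C^\infty$ in $C^2$.

2. In this case $L^1u=\mu q+\int\rho q\,d\nu_1(y,\cdot)$. The assertion follows from (1.1), (2.2), and the inequality
$$\rho(z)|q(z)-q(z')|\le[q]_\alpha\,\rho(z)\big(r^\alpha+r^{\alpha-1}|h-h'|\big),$$
since $\rho(z)\le C|h|$. ∎

### 2.2. An approximate Poisson operator

Take a cube containing $\overline{G\cup U}$ in its interior. Below, "periodic" refers to this cube. Choose $\chi\in C_0^\infty(U)$, $0\le\chi\le1$, equal to $1$ near $\Gamma$. Choose a smooth map $\tau:\mathbb R^n\to\mathbb R^n$ supported in the unit ball, with $\tau(w)=w$ near $0$ and $\|\tau\|$ small. Set
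$$
\Phi(x,w)=\chi(x)\,p\big(p(x)+a(p(x))^{1/2}\tau(w)\big)\in\mathbb R^n.
$$
Extend $\Phi$ in $x$ by zero to the cube, and then periodically. All derivatives of $\Phi$ are bounded, $\Phi(x,w)=\Phi(x,0)$ for $|w|\ge1$, and $\Phi(y,0)=y$ for $y\in\Gamma$.

Let $P_t(w)=c_nt(t^2+|w|^2)^{-(n+1)/2}$, $w\in\mathbb R^n$, be the Poisson kernel of the half-space in $\mathbb R^{n+1}$. Introduce the measures
$$\mathsf c(d\zeta)=P_1(\zeta)\,d\zeta,\qquad\mathsf c_\infty(d\zeta)=c_n|\zeta|^{-n-1}d\zeta.$$
Then $\mathsf c$ is a probability measure and $\mathsf c\le\mathsf c_\infty$. For $\psi\in C^\infty(\mathbb R^n)$, set
$$
V\psi(x)=\int\psi\big(\Phi(x,\rho(x)\zeta)\big)\,\mathsf c(d\zeta),\qquad x\in\overline G.
$$
The Poisson integral of a function from $C_0^\infty(\mathbb R^n)$ is smooth up to the boundary. Hence $V\psi\in C^\infty(\overline G)$. Clearly, $V\psi=\psi$ on $\Gamma$.

**Lemma 2.2.** *Let $\psi$ be smooth and periodic, and let $\varphi=\psi|_\Gamma$. Then $H\varphi-V\psi=\rho q$, where $\|q\|_\alpha\le C\|\psi\|_\alpha$.*

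*Proof.* 1. Let $\|\psi\|_\alpha\le1$. Choose $\xi\in C_0^\infty(\mathbb R^n)$ equal to $1$ near $0$, with support so small that every map $\Phi(y,\cdot)$, $y\in\Gamma$, is a submersion into $\Gamma$ on it. Set
$$
\Psi(y,w)=\varphi(\Phi(y,w)),\qquad v_0(y,t)=\int\Psi(y,w)\xi(w)P_t(w)\,dw.
$$
Let $v=\chi_1(t)v_0$, where the cut-off function $\chi_1$ equals $1$ near $\Gamma$ and is supported where $\chi=1$ and $\rho=t$. Near $\Gamma$, we have
$$
\frac{V\psi-v}{\rho}=c_n\int\Psi(y,w)\,\frac{1-\xi(w)}{(t^2+|w|^2)^{(n+1)/2}}\,dw,
$$
which is bounded in $C^\alpha$. Away from $\Gamma$, both $v$ and $V\psi=\int\psi(\Phi(\cdot,w))P_\rho(w)\,dw$ are bounded in $C^\alpha$. Thus $\|(V\psi-v)/\rho\|_\alpha\le C$.

2. We claim that
$$
|\nabla v_0|\le Ct^{\alpha-1},\qquad|\nabla^2v_0|\le Ct^{\alpha-2},\qquad\Big|\Big(\partial_t^2+\sum g^{bc}\partial_{y^b}\partial_{y^c}\Big)v_0\Big|\le Ct^{\alpha-1}. \tag{2.3}
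$$
For $\varphi=1$, the function $v_0$ is a fixed smooth function. In proving (2.3) at a point $(y_0,t)$, we may therefore assume that $\varphi(y_0)=0$. Then $|\Psi(y_0,w)|\le C|w|^\alpha$.

By the submersion property, every derivative of $\varphi$ of order $l$, composed with $\Phi$, is obtained from $\Psi$ by a smooth differential operator of order $l$ in $w$. The same is then true of the $y$-derivatives of $\Psi$.

At $w=0$ we have $\partial_{y^b}\Phi^c=\delta_b^c$ and $\sum_i\partial_{w_i}\Phi^b\,\partial_{w_i}\Phi^c=g^{bc}$. Consequently,
$$\sum g^{bc}\partial_{y^b}\partial_{y^c}\Psi=\Delta_w\Psi+D\Psi,$$
where $D$ is a second-order operator in $w$ whose leading coefficients vanish at $w=0$.

Now integrate by parts in $w$. Derivatives of $P_t(w)$ of order $l$ are $O((t+|w|)^{-n-l})$, and
$$\int|w|^\alpha(t+|w|)^{-n-l}dw=Ct^{\alpha-l},\qquad l=1,2.$$
This gives the first two estimates in (2.3). The third expression in (2.3) is the absolute value of
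$$\int\Psi\,\big(\xi\partial_t^2P_t+\Delta_w(\xi P_t)+D^*(\xi P_t)\big)\,dw.$$
Since $(\partial_t^2+\Delta_w)P_t=0$, the second factor is $O((t+|w|)^{-n-1})$. This proves (2.3).

3. The bound $|\nabla v|\le C\rho^{\alpha-1}$ implies $\|v\|_\alpha\le C$. Considering the cases $|z-x|\le d(x)/2$ and $|z-x|>d(x)/2$ separately, we get
$$|v(z)-v(x)|\le C|z-x|\,\rho(x)^{\alpha-1}.$$
Hence $|Sv|\le C\rho^{\alpha-1}$. Together with (2.1) and (2.3), this yields $|(\lambda-A)v|\le C\rho^{\alpha-1}$.

The function $H\varphi-v$ vanishes on $\Gamma$, and $\|H\varphi-v\|\le C$ by the maximum principle. By Lemma A.1, it is bounded in $C^{1+\alpha}(\overline G)$. Therefore $\|(H\varphi-v)/\rho\|_\alpha\le C$. ∎

### 2.3. The model operator

**Lemma 2.3.** *There is a periodic operator $\mathcal M$ of the form (A.1), satisfying Condition A.1, such that $L^1V\psi=(\mathcal M\psi)|_\Gamma$ for all $\psi\in C^\infty(\mathbb R^n)$.*

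*Proof.* 1. Let $b$ be the vector function on $\Gamma$ obtained by applying $L^1V$ to the coordinate functions. It is Lipschitz by Lemma 2.1. For $x\in U$ and $y=p(x)$, set
$$b(x)=\chi(x)b(y),\qquad\sigma_k(x)=\chi(x)\sigma_k(y).$$
Let $N_x$ be the sum of the images of two measures under the map
$$j=\Phi(x+h,s\zeta)-\Phi(x,0),$$
with the mass at $j=0$ discarded. The two measures are:

- $\nu_1(y,dz)\,\mathsf c(d\zeta)$, with $h=\chi(x)(z-y)$ and $s=\chi(x)\rho(z)$;
- $\mathsf c_\infty(d\zeta)$, with $h=0$ and $s=\chi(x)\mu(y)$.

Extend these data by zero, and then periodically. We shall use the relations
$$
\mathsf c_\infty(|\zeta|>R)=\frac CR,\qquad\int_{|\zeta|\le R}|\zeta|^2d\mathsf c_\infty=CR,\qquad\int_{|\zeta|>R}|\zeta|^\alpha d\mathsf c_\infty=CR^{\alpha-1}. \tag{2.4}
$$
In particular, $\int\min(s|\zeta|,1)^2d\mathsf c_\infty=Cs$. Since $|j|\le C(|h|+\min(s|\zeta|,1))$, the measures $N_x$ have uniformly bounded supports and second moments.

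2. Fix $y\in\Gamma$. For affine $\psi$, the required identity holds by the definition of $b$. We may thus assume that $\psi(y)=0$ and $\nabla\psi(y)=0$. Then $\nabla_\Gamma^2\psi(\sigma_k,\sigma_k)=\nabla^2\psi(\sigma_k,\sigma_k)$ at $y$.

The integral term of $L^1V\psi(y)$ is $\int V\psi\,d\nu_1(y,\cdot)$. This is the integral of $\psi(y+j)$ over the first part of $N_y$. By dominated convergence and scaling,
$$
\mu(y)\,\partial_tV\psi(y)=\mu(y)\int\psi(\Phi(y,w))\,\mathsf c_\infty(dw)=\int\psi\big(\Phi(y,\mu(y)\zeta)\big)\,\mathsf c_\infty(d\zeta).
$$
This is the integral over the second part. The identity is proved.

3. It remains to verify (A.2). If $r=|x-x'|$ is bounded below, we couple each jump with the zero jump and take $B=\varnothing$. So let $r$ be small. We may assume that both points lie in $U$, near $\operatorname{supp}\chi$.

Take the measure $\pi$ from Condition 1.3 for $p(x),p(x')$, or the diagonal coupling if these points coincide. Add to $\pi$ one extra atom of mass $1$, corresponding to the second part of $N_x$. Let $\Pi$ be the product of $\pi$ with $\mathsf c$, except that $\mathsf c_\infty$ is used over the extra atom.

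Let $h,s,j$ and $h',s',j'$ be the quantities from part 1 for $x$ and $x'$. Since $\chi$, $p$, and $\mu$ are Lipschitz, (1.1), (1.2), and (2.2) give
$$
\int\Big(\frac{|h-h'|^2}{r+|h-h'|}+|s-s'|\Big)d\pi\le Cr,\qquad\int(|h'|^2+s')\,d\pi\le C. \tag{2.5}
$$
Set
$$B=\{|h-h'|>r\}\cup\{|s-s'|\,|\zeta|>r\}.$$
By (2.4) and (2.5), $\Pi(B)\le C$. Write $j-j'=\Delta_1+\Delta_2$, where
$$\Delta_2=\Phi(x+h,s\zeta)-\Phi(x+h,s'\zeta).$$
Then
$$
|\Delta_1|\le C|h-h'|+Cr\big(|h'|+\min(s'|\zeta|,1)\big),\qquad|\Delta_2|\le C|s-s'|\,|\zeta|.
$$

By (2.5) and Schwarz' inequality, $\int_{B^c}|\Delta_1|^2d\Pi\le Cr^2$ and $\int_B|\Delta_1|\,d\Pi\le Cr$. Hölder's inequality then gives $\int_B|\Delta_1|^\alpha d\Pi\le Cr^\alpha$. Using (2.4) with $R=r/|s-s'|$, we obtain
$$
\int_{B^c}|\Delta_2|^2d\Pi\le Cr\int|s-s'|\,d\pi\le Cr^2,
$$
$$
\int_B|\Delta_2|^\alpha d\Pi\le Cr^\alpha\Pi(B)+Cr^{\alpha-1}\int|s-s'|\,d\pi\le Cr^\alpha.
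$$

Finally, $B$ and $\Pi$ are invariant under $\zeta\mapsto-\zeta$. In $\int_B\Delta_2\,d\Pi$, we may therefore replace $\Phi(x+h,\cdot)$ by its even part $\Phi_e$. We have $|\nabla\Phi_e(w)|\le C|w|$, and $\nabla\Phi_e(w)=0$ for $|w|\ge1$. Hence, by (2.4),
$$\int|\partial_t\Phi_e(t\zeta)|\,\mathsf c_\infty(d\zeta)\le Ct\int_{|\zeta|\le1/t}|\zeta|^2d\mathsf c_\infty\le C,\qquad t>0.$$
Integrating between $s'$ and $s$, we get $|\int_B\Delta_2\,d\Pi|\le C\int|s-s'|\,d\pi\le Cr$. ∎

*Proof of Theorem 2.1.* 1. For a function $g$ on $\Gamma$, let $Eg$ be the periodic extension of $\chi\cdot(g\circ p)$. For smooth periodic $\psi$, set
$$\mathcal R\psi=EL^1\big(H(\psi|_\Gamma)-V\psi\big).$$
By Lemmas 2.1–2.3,
$$
L^1H(\psi|_\Gamma)=(\mathcal M\psi+\mathcal R\psi)|_\Gamma,\qquad\|\mathcal R\psi\|_\alpha\le C\|\psi\|_\alpha.
$$

Take $g\in C^\alpha(\Gamma)$ and $\varepsilon>0$, and set $f_0=Eg$. Given $f_l$, use Theorem A.2 to choose a smooth $\psi_l$ with
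$$\|(k-\mathcal M)\psi_l-f_l\|\le\varepsilon,\qquad\|\psi_l\|_\alpha\le Ck^{-1}\|f_l\|_\alpha,$$
and set $f_{l+1}=\mathcal R\psi_l$. If $k$ is large, independently of $g$ and $\varepsilon$, then $\|f_{l+1}\|_\alpha\le\frac12\|f_l\|_\alpha$. For $\varphi=(\psi_0+\dots+\psi_{N-1})|_\Gamma$, summation gives
$$\|(k-L^1H)\varphi-g\|\le N\varepsilon+2^{-N}\|f_0\|_\alpha.$$
Choosing first $N$ and then $\varepsilon$, we see that $k-L^1H$ has dense range in $C(\Gamma)$.

2. If $\varphi$ attains a nonnegative maximum at $y$, then $H\varphi$ attains its maximum over $\overline G$ at $y$. Hence both $L^1H$ and
$$
\mathcal L\varphi=L^1H\varphi+\int\big(H\varphi(z)-\varphi(y)\big)\nu_0(y,dz)-(\gamma+\lambda\delta)\varphi
$$
satisfy the positive maximum principle. By Theorem A.1, the closure of $L^1H$ generates a Feller semigroup. The difference $\mathcal L-L^1H$ is bounded on $C(\Gamma)$, so $k-\mathcal L$ has dense range for large $k$. We apply Theorem A.1 once more. ∎

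## 3. Existence and Stability of Feller Semigroups

### 3.1. Traps and solvability

Let $T_t$ be the semigroup from Theorem 2.1.

**Lemma 3.1.** *If there are no traps, then $\mathcal L$ has dense range, and there is a function $\varphi_0\in C^\infty(\Gamma)$ with $\varphi_0\ge0$ and $\mathcal L\varphi_0\le-1$.*

*Proof.* 1. Suppose that the range of $\mathcal L$ contains no strictly negative function. By the Hahn–Banach theorem, some probability measure $\mathfrak m$ annihilates this range. It then annihilates the range of the closure of $\mathcal L$, so it is invariant under $T_t$.

Let $F=\operatorname{supp}\mathfrak m$. By invariance and continuity, $T_t1=1$ on $F$. For the same reason, $T_t\varphi=0$ on $F$ whenever $\varphi\ge0$ vanishes on $F$. Consequently,
$$
\mathcal L\varphi(y)\le0\qquad\text{if }\varphi\in C^\infty(\Gamma),\ y\in F,\ \varphi(y)=\max_F\varphi. \tag{3.1}
$$
Taking $\varphi=\pm1$, we see that the function
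$$
k_\lambda:=-\mathcal L1=\gamma+\lambda\delta-\mu\,\partial_tH_\lambda1+\int(1-H_\lambda1)\,d\nu(y,\cdot) \tag{3.2}
$$
vanishes on $F$.

For small $c>0$ we have $(\lambda-A)(1-c\rho)\ge0$, and hence $H_\lambda1\le1-c\rho$. Thus all terms in (3.2) are nonnegative, and $\gamma=\delta=\mu=\nu(\cdot,G)=0$ on $F$. It follows that $Lu=\mathcal L(u|_\Gamma)$ on $F$ for smooth $u$. So (3.1) gives property (b) of Definition 1.2. Applying (b) to nonnegative functions that vanish near $F$, we get $\nu(y,\overline G\setminus F)=0$ for $y\in F$. Hence $F$ is a trap, a contradiction.

2. Thus $\mathcal L\varphi_0\le-1$ for some smooth $\varphi_0$. Since $T_t1$ is nonincreasing in $t$,
$$t\,T_t1\le\int_0^tT_s1\,ds\le\varphi_0-T_t\varphi_0\le2\|\varphi_0\|.$$
Therefore $\|T_t\|=\|T_t1\|<1$ for large $t$, and $\|T_t\|$ decays exponentially. The closure of $-\mathcal L$ then has the nonnegative bounded inverse $\int_0^\infty T_t\,dt$. Both assertions follow. ∎

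**Lemma 3.2.** *Let $w\in C^2(\overline G)$ satisfy $w\ge0$, $(\lambda-A)w=0$, and $Lw\le-1$. Then every strong solution of (1.3) satisfies*
$$\max u\le\lambda^{-1}\|f^+\|+\|w\|\,\|g^+\|.$$

*Proof.* It suffices to consider $u\in C^2(\overline G)$. Set $v=u-(\|g^+\|+\varepsilon)w$ with $\varepsilon>0$. Then $(\lambda-A)v=f$ and $Lv>0$.

Suppose that $v$ attains a positive maximum at $x$. If $x\in G$, then $Av(x)\le0$. If $x\in\Gamma$, then $(Lv+\delta Av)(x)\le0$, which forces $Av(x)<0$. In both cases $\lambda v(x)\le f(x)$. Let $\varepsilon\to0$. ∎

*Proof of Theorem 1.1.* 1. Suppose that there are no traps. Apply Lemma 3.2 to $\pm u$ with $w=H\varphi_0$. This gives uniqueness, nonnegativity, and the estimate.

For smooth $f$, let $u_0$ solve $(\lambda-A)u_0=f$, $u_0|_\Gamma=0$. The functions $u_0+H\varphi$, $\varphi\in C^\infty(\Gamma)$, solve (1.3) with $g=-Lu_0-\mathcal L\varphi$. By Lemma 3.1, the pairs $(f,g)$ so obtained are dense in $C(\overline G)\times C(\Gamma)$. The estimate now yields assertion 3.

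Assertion 3 with $g=1$ implies assertion 2. If assertion 2 holds, we may take $w$ smooth. On a trap $F$, we would have $Lw\ge0$ at a minimum point of $w|_F$. Hence assertion 2 implies assertion 1.

2. In the absence of traps, $R_\lambda=(\lambda-\mathbf Q)^{-1}$ exists on $C(\overline G)$ for all $\lambda>0$. It is nonnegative, and $\|\lambda R_\lambda\|\le1$. Let $K_\lambda g$ be the strong solution of (1.3) with $f=0$. Then
$$u+K_\lambda Lu\in\mathrm D(\mathbf Q)\qquad\forall u\in C^2(\overline G). \tag{3.3}$$
Since $K_\lambda$ is bounded, (3.3) shows that $\mathrm D(\mathbf Q)$ is dense in $C_L(\overline G)$.

For $u\in\mathrm D(\mathbf Q)$, we have $\lambda R_\lambda u-u=R_\lambda\mathbf Qu\to0$ as $\lambda\to\infty$. Hence $\lambda R_\lambda\to I$ strongly on $C_L(\overline G)$, and $\mathrm D(\mathbf P)=R_\lambda C_L(\overline G)$ is dense there. The Hille–Yosida theorem completes the proof. ∎

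*Proof of Theorem 1.2.* For each $y\in Z$, the right-hand side of (1.4) is a bounded functional on $C(\overline G)$. It therefore vanishes on $C_L(\overline G)$.

Conversely, let $\Lambda\in C(\overline G)^*$ annihilate $C_L(\overline G)$. Define a signed measure $\mathfrak m$ on $\Gamma$ by $\mathfrak m(g)=\Lambda(K_\lambda g)$. By (3.3),
$$\Lambda(u)=-\int Lu\,d\mathfrak m\qquad\forall u\in C^2(\overline G). \tag{3.4}$$
By Theorem 1.1, $L$ has dense range, so $\mathfrak m$ does not depend on $\lambda$.

The operator $K_\lambda$ is nonnegative, and $K_\lambda k_\lambda=H_\lambda1\le1$. Hence $|\mathfrak m(gk_\lambda)|\le\|\Lambda\|$ for $\|g\|\le1$, that is, $\int k_\lambda\,d|\mathfrak m|\le\|\Lambda\|$.

For any $N>0$ and all large $\lambda$, we have $(\lambda-A)e^{-N\rho}\ge0$, and so $H_\lambda1\le e^{-N\rho}$. By (3.2), $\liminf_{\lambda\to\infty}k_\lambda(y)$ is at least $\nu(y,G)$ and is infinite outside $Z$. By Fatou's lemma, $\mathfrak m$ is concentrated on $Z$ and $\int\nu(y,\overline G)\,d|\mathfrak m|<\infty$.

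Thus (3.4), with $L$ given by (1.4), extends to all $u\in C(\overline G)$. So $\Lambda$ annihilates every continuous $u$ for which the right-hand side of (1.4) vanishes on $Z$. It remains to apply the Hahn–Banach theorem. ∎

### 3.2. Perturbations of the boundary condition

**Corollary 3.1.** *Suppose that $L$ has no traps.*

*1. If $\delta=0$, then $\mathbf P$ and $\mathbf Q$ have compact resolvents. In particular, they have the Fredholm property and index zero, whatever the lower-order terms and the size of the nonlocal terms.*

*2. Let each operator $L_k$ satisfy Conditions 1.2 and 1.3, and let $\|L_ku-Lu\|\to0$ for every $u\in C^2(\overline G)$. Then $L_k$ has no traps for large $k$, and the corresponding resolvents converge to $R_\lambda$ strongly on $C(\overline G)$.*

*Proof.* 1. For smooth $f$, we have $R_\lambda f=u_0+K_\lambda Lu_0$, with $u_0$ as in the proof of Theorem 1.1. Lemma 2.1 gives $\|R_\lambda f\|\le C\|u_0\|_{C^1}$, and Lemma A.1 gives $\|u_0\|_{C^{1+\alpha}}\le C\|f\|$. Hence $R_\lambda$ is compact.

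2. Let $w=2H\varphi_0$. Then $L_kw\le-1$ for large $k$. So $L_k$ has no traps, and Lemma 3.2 applies to $L_k$ with this $w$. Given $f$, choose $u\in C^2(\overline G)$ with $\|(\lambda-A)u-f\|+\|Lu\|<\varepsilon$. For large $k$, both resolvents send $f$ to within $C\varepsilon$ of $u$. ∎

**Remark 3.1.** The Lipschitz assumption cannot be replaced by Hölder continuity with any exponent $\kappa\in(0,1)$. Let $G$ be the unit disk, $A=\Delta$, and
$$Lu=\beta(\theta)\,\partial_\theta u-\Delta u,\qquad\beta(\theta)=|\sin(\theta/2)|^\kappa.$$
There are no traps, since $\delta=1$. Also $C_L(\overline G)=C(\overline G)$. Indeed, if $\xi$ is a cut-off function and $g$ is smooth, then adding the small function $\frac12g(\theta)d^2\xi(d/\varepsilon)$ to $u$ replaces $Lu$ by $Lu-g$.

Set $s(\theta)=\int_0^\theta\beta^{-1}d\theta$ and $\ell=s(2\pi)<\infty$. A $C^2$ solution of (1.3) satisfies $\lambda u-\partial_su=f+g$ on $\Gamma$, and $\lambda u=f+g$ at $\theta=0$. Hence
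$$\lambda\int_0^\ell e^{-\lambda s}(f+g)\,ds=(1-e^{-\lambda\ell})\,(f+g)|_{\theta=0}.$$
This relation persists for strong solutions. Thus $\lambda-\mathbf P$ is not surjective for any $\lambda>0$, and $\mathbf P$ is not a generator.

## 4. Conditions with Points of Conjugation

In [10–12], the boundary has corners and the nonlocal condition is discontinuous at them. Such conditions are not covered by Theorem 1.1. For conditions of order zero, we now treat them in any dimension.

Let $G\subset\mathbb R^n$ be a bounded Lipschitz domain, and let $A$ satisfy Condition 1.1 with $S=0$. Let $\mathcal K\subset\partial G$ be closed, and set $\Gamma'=\partial G\setminus\mathcal K$. Denote by $C_B(\overline G)$ the space of continuous functions such that
$$u(y)=\mathbf Bu(y):=\int_{\overline G}u(z)\,m(y,dz)\quad(y\in\Gamma'),\qquad u|_{\mathcal K}=0,$$
where $m(y,\overline G)\le1$.

**Condition 4.1.** For $u\in C(\overline G)$, the function $\mathbf Bu$ is continuous on $\Gamma'$. If $u|_{\mathcal K}=0$, then $\mathbf Bu(y)\to0$ as $y\to\mathcal K$.

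For $c>0$, let $D=\{y\in\Gamma':m(y,\overline G)\le1-c\}$. Let $W$ be the set of $x\in G$ such that $D$ contains a boundary ball of radius $c\,d(x)$ centered within distance $d(x)/c$ of $x$.

**Condition 4.2.** For some $c>0$, every $y\in\Gamma'\setminus D$ close enough to $\mathcal K$ satisfies $m(y,W)\ge c$.

In the plane, both conditions hold for jumps of the kind considered in [11]. There, rotations and homotheties take the sides of the angles strictly inside the angles, and at each vertex the total weight is less than $1$ on at least one side.

**Theorem 4.1.** *Let Conditions 4.1 and 4.2 hold. Suppose that no nonempty compact set $F\subset\Gamma'$ satisfies $m(y,F)=1$ for all $y\in F$. Then the operator $A$ with domain $\{u\in C_B(\overline G)\cap W^{2,n}_{\rm loc}(G):Au\in C_B(\overline G)\}$ generates a Feller semigroup on $C_B(\overline G)$.*

*Proof.* 1. The Dirichlet problem for $\lambda-A$ with continuous data is uniquely solvable in $C(\overline G)\cap W^{2,n}_{\rm loc}(G)$ [8, Theorem 9.30]. Extend $H$ to bounded Borel functions by harmonic measure. Set $T=\mathbf BH$ on functions on $\Gamma'$, extended by zero to $\mathcal K$. By Condition 4.1, $T$ preserves $C_0(\Gamma')$.

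We have $H1_D\ge c_1>0$ on $W$. Indeed, suppose that $D$ contains the boundary ball of radius $R$ about $y_0$. The exterior cone barrier gives $H1_D\ge1/2$ within distance $c_2R$ of $y_0$, with $c_2$ independent of $R$ and $y_0$. A Harnack chain of bounded length carries this bound to the corresponding point of $W$.

Since $T1\le1-c1_D$, Condition 4.2 gives $T^21\le\vartheta$ near $\mathcal K$ for some $\vartheta\in(0,1)$.

2. Choose a continuous $f_0:\partial G\to[\vartheta,1]$ with $f_0=\vartheta$ on $\mathcal K$ and $f_0\ge T^21$ on $\Gamma'$. Set
$$f_{l+1}=\min\big(f_l,\max(\vartheta,\mathbf BHf_l)\big)\ \text{ on }\Gamma',\qquad f_{l+1}=\vartheta\ \text{ on }\mathcal K.$$
By induction, the $f_l$ are continuous and $f_l\ge T^{l+2}1$.

The compact sets $F_l=\{f_l=1\}\subset\Gamma'$ decrease. Since $H1<1$ in $G$, we have $m(y,F_l)=1$ for $y\in F_{l+1}$. By assumption, $\bigcap F_l$ is empty. Hence some $F_l$ is empty, and $\|T^{l+2}\|<1$.

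3. Thus $I-T$ is invertible on $C_0(\Gamma')$. For $f\in C(\overline G)$, the equation $(\lambda-A)u=f$ therefore has the unique solution
$$u=u_0+H(I-T)^{-1}\mathbf Bu_0\in C_B(\overline G),$$
where $u_0$ is the solution with zero boundary values. It is the limit of the iterations $u_{l+1}=u_0+H\mathbf Bu_l$. By the maximum principle, $\|u_l\|\le\|f\|/\lambda$, and $u_l\ge0$ if $f\ge0$.

Finally, approximate $v\in C_B(\overline G)$ uniformly by smooth functions $v_k$ vanishing on $\mathcal K$. The functions $v_k-H(I-T)^{-1}(v_k-\mathbf Bv_k)$ belong to $C_B(\overline G)$, tend to $v$, and are mapped by $A$ into $C(\overline G)$. We conclude as in part 2 of the proof of Theorem 1.1. ∎

## A. Appendix

### A.1. Some facts on semigroups and elliptic equations

**Theorem A.1** (see [5, Chap. 4, Theorem 2.2]). *Let $\mathcal L$ be a densely defined operator on $C(\Gamma)$ satisfying the positive maximum principle: $\mathcal L\varphi(y)\le0$ whenever $\varphi(y)=\max\varphi\ge0$. If $k-\mathcal L$ has dense range for some $k>0$, then $\mathcal L$ is closable and its closure generates a Feller semigroup.*

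**Lemma A.1.** *In the setting of Sec. 2, let $u\in C^2(\overline G)$, $u|_\Gamma=0$, and $|(\lambda-A)u|\le M\rho^{\alpha-1}$. Then $\|u\|_{C^{1+\alpha}}\le C(M+\|u\|)$.*

*Proof.* The function $g=\operatorname{div}(a\nabla u)$ satisfies $|g|\le CM'\rho^{\alpha-1}$, where $M'=M+\|u\|_{C^1}$. Extend $g$ by zero. The integral of $|g|$ over any ball of radius $r$ is at most $CM'r^{n-1+\alpha}$.

Let $X$ be the gradient of the Newtonian potential of $g$, so that $\operatorname{div}X=g$. Summation over dyadic annuli gives $\|X\|_\alpha\le CM'$. For solutions of $\operatorname{div}(a\nabla u)=\operatorname{div}X$ vanishing on $\Gamma$, Theorem 8.33 in [8] gives
$$\|u\|_{C^{1+\alpha}}\le C(\|u\|+\|X\|_\alpha).$$
The term $\|u\|_{C^1}$ is absorbed by interpolation. ∎

### A.2. Approximate solutions of degenerate periodic equations

In this subsection, functions and coefficients are periodic on $\mathbb R^n$, $2/3<\alpha<1$, and $\eta=\alpha-2/3$. Set $\mathcal Mv(x)=\mathcal M^xv(x)$, where
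$$
\mathcal M^xv(z)=\tfrac12\sum_k\nabla^2v(z)\big(\sigma_k(x),\sigma_k(x)\big)+b(x)\cdot\nabla v(z)+\int\big(v(z+j)-v(z)-j\cdot\nabla v(z)\big)N_x(dj). \tag{A.1}
$$

**Condition A.1.** The fields $\sigma_k$ and $b$ are Lipschitz. The measures $N_x$ on $\mathbb R^n\setminus\{0\}$ have uniformly bounded supports and second moments. For $r=|x-x'|>0$, there are a measure $\Pi$, maps $j,j'$ taking $\Pi$ to $N_x,N_{x'}$ outside the origin, and a set $B$ of finite measure, such that $\Delta=j-j'$ satisfies
$$
\int_{B^c}|\Delta|^2d\Pi\le Cr^2,\qquad\int_B|\Delta|^\alpha d\Pi\le Cr^\alpha,\qquad\Big|\int_B\Delta\,d\Pi\Big|\le Cr. \tag{A.2}
$$

**Theorem A.2.** *Under Condition A.1, there are $k_0,C>0$ with the following property. For all $k\ge k_0$, $f\in C^\alpha$, and $\varepsilon>0$, there is a smooth $\psi$ such that*
$$\|(k-\mathcal M)\psi-f\|\le\varepsilon,\qquad\|\psi\|_\alpha\le Ck^{-1}\|f\|_\alpha.$$

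We first prove a commutator lemma of Friedrichs type. Let $J_\varepsilon$ be convolution with $\phi_\varepsilon=\varepsilon^{-n}\phi(\cdot/\varepsilon)$. Here $\hat\phi$ is real, smooth, and even, equals $1$ on the unit ball, and vanishes outside the ball of radius $2$. Then $J_\varepsilon J_{\theta\varepsilon}=J_\varepsilon$ for $0<\theta\le1/2$. For $\|u\|_\alpha\le1$ and $\varepsilon\le1$, we have
$$\|J_\varepsilon u\|_\alpha\le C,\qquad\|J_\varepsilon u-u\|\le C\varepsilon^\alpha,\qquad\|\nabla^lJ_\varepsilon u\|\le C_l\,\varepsilon^{\alpha-l}\quad(l\ge1).$$

**Lemma A.2.** *If $u\in C^{2+\eta}$ and $\|u\|_\alpha+\|\mathcal Mu\|_\alpha\le1$, then*
$$e(\varepsilon):=\|\mathcal M(J_\varepsilon u-u)\|\le C\varepsilon^\eta,\qquad0<\varepsilon\le\varepsilon_0.$$
*The constants $C$ and $\varepsilon_0$ depend only on the bounds in Condition A.1.*

*Proof.* 1. Introduce the quantities
$$
\mathcal E^x(v)(z)=\sum_k|\sigma_k(x)\cdot\nabla v(z)|^2+\int|v(z+j)-v(z)|^2N_x(dj),
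$$
$$
\mathcal G(v)=\|\nabla v\|+\sup_{i,x}\mathcal E^x(\partial_iv)(x)^{1/2}.
$$
For $r=|x-x'|$, we claim that
$$
|(\mathcal M^x-\mathcal M^{x'})v(x')|\le C\big(r\,\mathcal G(v)+r^2\|\nabla^2v\|+r^\alpha[v]_\alpha\big). \tag{A.3}
$$
Indeed, the difference of the integral terms is
$$\int\big(v(x'+j'+\Delta)-v(x'+j')-\Delta\cdot\nabla v(x')\big)\,d\Pi.$$
On $B^c$, the integrand equals $\Delta\cdot(\nabla v(x'+j')-\nabla v(x'))+O(|\Delta|^2\|\nabla^2v\|)$, and we apply Schwarz' inequality. On $B$, we use the last two bounds in (A.2). The local terms are estimated by writing $\sigma_k(x)=\sigma_k(x')+O(r)$ and $b(x)=b(x')+O(r)$.

Using (A.3) for $r\le1$ and the trivial bound for $r>1$, we also obtain
$$
|(\mathcal M^x-\mathcal M^{x'})v(x')|\le C\big(r\|v\|_{C^2}+r^\alpha[v]_\alpha\big). \tag{A.4}
$$
Since $\mathcal M^x$ commutes with translations, every Schwartz kernel $K$ satisfies
$$
\mathcal M(K*v)(x)-K*(\mathcal Mv)(x)=\int K(x-x')\,(\mathcal M^x-\mathcal M^{x'})v(x')\,dx'. \tag{A.5}
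$$

2. Let $v=J_\varepsilon u$. We prove that
$$
\varepsilon\,\mathcal G(v)\le C\big(\varepsilon^\eta+\varepsilon^{2/3}\|\mathcal Mv\|\big). \tag{A.6}
$$
Set $w=\partial_iv=(\partial_i\phi_{\varepsilon/2})*v$. By (A.4) and (A.5),
$$\|\mathcal Mw\|\le C\big(\varepsilon^{-1}\|\mathcal Mv\|+\varepsilon^{\alpha-2}\big).$$
Applying (A.4) to $w$ and using $r^\alpha\le\varepsilon^\alpha+r\varepsilon^{\alpha-1}$, we get
$$
|\mathcal M^xw(z)|\le C\big(\varepsilon^{-1}\|\mathcal Mv\|+\varepsilon^{\alpha-2}+|z-x|\,\varepsilon^{\alpha-3}\big). \tag{A.7}
$$

Fix $x$, and let $U_t$ be the convolution semigroup generated by $\mathcal M^x$. Its kernel is a probability measure with second moment at most $Ct$ for $t\le1$. For smooth $g$, Jensen's inequality gives
$$\frac d{ds}U_s\big((U_{t-s}g)^2\big)=U_s\mathcal E^x(U_{t-s}g)\ge\mathcal E^x(U_tg).$$
Hence $t\,\mathcal E^x(U_tg)\le U_t(g^2)$. This is the reverse Poincaré inequality; cf. [2].

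Now write $w=U_tw-\int_0^tU_s\mathcal M^xw\,ds$. Since $g\mapsto\mathcal E^x(g)(x)^{1/2}$ is a seminorm, (A.7) yields
$$
\begin{aligned}
\mathcal E^x(w)(x)^{1/2}&\le t^{-1/2}\|w\|+\int_0^ts^{-1/2}\big(U_s|\mathcal M^xw|^2(x)\big)^{1/2}ds\\
&\le C\Big(t^{-1/2}\varepsilon^{\alpha-1}+t^{1/2}\big(\varepsilon^{-1}\|\mathcal Mv\|+\varepsilon^{\alpha-2}\big)+t\,\varepsilon^{\alpha-3}\Big).
\end{aligned}
$$
The choice $t=\varepsilon^{4/3}$ gives (A.6).

3. Now let $v=J_{\theta\varepsilon}u$, where $\theta\le1/2$. Then
$$
\mathcal M(J_\varepsilon u-u)=(\mathcal MJ_\varepsilon-J_\varepsilon\mathcal M)v+J_\varepsilon\mathcal M(v-u)+(J_\varepsilon-I)\mathcal Mu.
$$
Estimate the first term by (A.5), (A.3), and (A.6), noting that $\|\mathcal Mv\|\le1+e(\theta\varepsilon)$. With $C_0=\|\phi\|_{L_1}$, we obtain
$$e(\varepsilon)\le\big(C_0+C_\theta\varepsilon^{2/3}\big)\,e(\theta\varepsilon)+C_\theta\varepsilon^\eta.$$
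Choose $\theta$ with $(C_0+1)\theta^\eta\le1/2$, and then $\varepsilon_0\le1$ with $C_\theta\varepsilon_0^{2/3}\le1$. The number $Y=\sup_{\varepsilon\le\varepsilon_0}\varepsilon^{-\eta}e(\varepsilon)$ is finite because $u\in C^{2+\eta}$. It satisfies $Y\le Y/2+C_\theta$, so $Y\le2C_\theta$. ∎

*Proof of Theorem A.2.* 1. For $0<\kappa\le1$, set $\mathcal M_\kappa=\mathcal M+\kappa\sum_i\partial_i^2$. This operator satisfies Condition A.1 with bounds independent of $\kappa$. We first solve
$$ku-\mathcal M_\kappa u=f,\qquad u\in C^{2+\eta}. \tag{A.8}$$

By (A.2), the functions $x\mapsto\int\min(|j|,t)^2N_x(dj)$ are continuous. By Dini's theorem, they tend to zero uniformly as $t\to0$. Hence the integral part $I^x$ of $\mathcal M^x$ satisfies
$$\|I^xv\|\le\varepsilon\|\nabla^2v\|+C_\varepsilon\|\nabla v\|\qquad\forall\varepsilon>0.$$
Apply this to differences of translates of $v$, and use (A.4) with $\sigma_k=b=0$. For the integral part $\mathcal I$ of $\mathcal M$, this gives
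$$\|\mathcal Iv\|_\eta\le\varepsilon\|v\|_{C^{2+\eta}}+C_\varepsilon\|v\|_{C^2}.$$
So $\mathcal I:C^{2+\eta}\to C^\eta$ is compact. The Schauder theory, the Fredholm alternative, and the maximum principle now give a solution of (A.8), with $k\|u\|\le\|f\|$.

2. Let $M=[u]_\alpha>0$. Since $u$ is $C^1$ and periodic, the function $u(x)-u(x')-M|x-x'|^\alpha$ attains its maximum value $0$ at a pair with $r=|x-x'|>0$. Set $z=x-x'$ and $q(z)=|z|^\alpha$. Then $\nabla u(x)=\nabla u(x')=M\nabla q(z)$.

The second derivatives of this function along the vectors $(\sigma_k(x),\sigma_k(x'))$ are nonpositive at $(x,x')$. Hence the local terms contribute at most $CMr^\alpha$ to $\mathcal M_\kappa u(x)-\mathcal M_\kappa u(x')$. The integral terms contribute at most
$$M\int\big(q(z+\Delta)-q(z)-\Delta\cdot\nabla q(z)\big)\,d\Pi.$$
On $B^c$, bound the integrand by $Cr^{\alpha-2}|\Delta|^2$. On $B$, use $q(z+\Delta)-q(z)\le|\Delta|^\alpha$. By (A.2), this contribution is also at most $CMr^\alpha$.

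Equation (A.8) now gives $kM\le[f]_\alpha+CM$. Therefore, for $k\ge k_0$ with $k_0\ge1$ independent of $\kappa$,
$$\|u\|_\alpha\le2k^{-1}\|f\|_\alpha,\qquad\|\mathcal M_\kappa u\|_\alpha\le3\|f\|_\alpha.$$

3. Set $\psi=J_tu$, where $0<t\le\varepsilon_0$. Then $\|\psi\|_\alpha\le Ck^{-1}\|f\|_\alpha$, and
$$(k-\mathcal M)\psi-f=k(\psi-u)-\mathcal M_\kappa(\psi-u)+\kappa\sum_i\partial_i^2\psi.$$
By Lemma A.2 applied to $\mathcal M_\kappa$, the norm of the right-hand side is at most $C(t^\eta+\kappa t^{-2})\|f\|_\alpha$. It remains to choose first $t$ and then $\kappa$ small. ∎
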